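\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Im}{\operatorname{Im}}
\title{Almost global existence for periodic capillarity-gravity\\ water waves: a proof by quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

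\begin{abstract}
We give a short proof of the theorem of Berti and Delort on the capillarity-gravity water waves equations on the circle: for almost all values of the parameters and for every $N$, smooth enough data of size $\epsilon$ generate solutions that keep that size, in the same Sobolev space, during a time of order $\epsilon^{-N}$. The data need not be even.

The frequencies are split at a small negative power of $\epsilon$. Above this threshold, we pair the solution, through the symplectic form, with WKB quasimodes of the linearized equation, and obtain almost conserved quantities. Below it, losses of derivatives are harmless and a formal Birkhoff normal form is enough. Beyond the classical local existence theorem, which is quoted, no paradifferential or pseudodifferential calculus is involved.
\end{abstract}

\section{Introduction}

\subsection{Main theorem}

Let $\T=\R/2\pi\Z$ and $h>0$. An ideal irrotational fluid fills the domain
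\[
\Ocal_\eta=\{(x,y)\in\T\times\R\,;\ -h<y<\eta(t,x)\},
\]
and is subject to gravity $g>0$ and to surface tension $\kappa>0$. Let $\psi$ be the trace of the velocity potential on the free surface. In the formulation of Zakharov \cite{Z} and Craig and Sulem \cite{CS}, the motion is governed by
\begin{equation}\label{ww}
\begin{split}
\pa_t\eta&=G(\eta)\psi,\\
\pa_t\psi&=-g\eta+\kappa\,\pa_x\Bigl(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Bigr)-\frac12\psi_x^2+\frac12\,\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}.
\end{split}
\end{equation}
Here $G(\eta)\psi=(\pa_y\Phi-\eta_x\pa_x\Phi)|_{y=\eta}$, where $\Phi$ is harmonic in $\Ocal_\eta$, equals $\psi$ at $y=\eta$ and satisfies $\pa_y\Phi=0$ at $y=-h$. The phase space is
\[
X^s=H_0^{s+\frac14}(\T,\R)\times\dot H^{s-\frac14}(\T,\R),
\]
which means that $\eta$ has zero mean and that $\psi$ is taken modulo constants.

Local existence with surface tension is due, in various settings, to Beyer and G\"unther \cite{BeGu}, Schweizer \cite{Sch}, and Alazard, Burq and Zuily \cite{ABZ1}, among others. For small localized data on $\R^d$, dispersion leads in several cases to global solutions, see for instance \cite{AD,DIPP}. On the circle there is no decay, and long lifespans come from normal forms. Times of order $\epsilon^{-2}$ were reached by Ifrim and Tataru \cite{IT2} for capillary waves, and by Berti, Feola and Franzoi \cite{BFF} for \eqref{ww}. Times of order $\epsilon^{-3}$ were reached by Berti, Feola and Pusateri \cite{BFP} for gravity waves in deep water.

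Berti and Delort \cite{BD} obtained times of order $\epsilon^{-N}$, for every $N$ and almost every $(g,\kappa)$, when the data are even in $x$. Berti, Maspero and Murgante \cite{BMM} removed the parity assumption, and also allowed constant vorticity and infinite depth. Our purpose is to prove the following statement by elementary means.

\begin{theorem}\label{main} {\bf (Almost global existence)}
Fix $h>0$. There is a set $\Ncal\subset\,]0,+\infty[^2$ of measure zero with the following property. Let $(g,\kappa)\in\,]0,+\infty[^2\setminus\Ncal$ and $N\in\N$. There is $s_0$, and for each $s\ge s_0$ there are positive constants $\epsilon_0,c,C$, such that if $0<\epsilon<\epsilon_0$ and $(\eta_0,\psi_0)\in X^s$ satisfies
\[
\norm{\eta_0}_{H_0^{s+\frac14}}+\norm{\psi_0}_{\dot H^{s-\frac14}}<\epsilon,
\]
then \eqref{ww} has a unique classical solution $(\eta,\psi)\in C^0([-T_\epsilon,T_\epsilon],X^s)$ with these data, where $T_\epsilon=c\epsilon^{-N}$, and
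\[
\sup_{|t|\le T_\epsilon}\Bigl(\norm{\eta(t)}_{H_0^{s+\frac14}}+\norm{\psi(t)}_{\dot H^{s-\frac14}}\Bigr)\le C\epsilon .
\]
If the data are even in $x$, so is the solution.
\end{theorem}

For even data this is the main theorem of \cite{BD}. For general data it is the irrotational, finite depth case of the theorem of \cite{BMM}. Only the proof is new, and it uses no result of these two works.

\subsection{Introduction to the proof}

Write \eqref{ww} as $\pa_tu=F(u)$, and let $J_n$ be the action carried by the Fourier modes $\pm n$, so that $\norm u_s^2=\sum n^{2s}J_n$. A formal normal form shows that $J_n$ is almost conserved, but it loses derivatives, because of the small divisors and because the system is quasi-linear.

In \cite{BD} this loss is compensated as follows. The system is paralinearized, diagonalized, and reduced to constant coefficients up to smoothing operators. Every symbol and every remainder has to be expanded in multilinear terms, so that normal forms can be applied at the end. In \cite{BMM} the transformations are moreover corrected so as to be symplectic up to any order. We replace all this by two independent estimates.

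\medskip\noindent\textbf{Low frequencies.}
We accept the loss. For solutions of size $\epsilon$ in $X^s$, the formal normal form gives
\[
n^{2s}|J_n(t)-J_n(0)|\le Cn^{2L}(\epsilon^3+|t|\epsilon^{N+3}),
\]
where $L$ depends on $N$ but not on $s$. This is sufficient for $n<\Lambda\sim\epsilon^{-1/(4L+2)}$.

\medskip\noindent\textbf{High frequencies.}
For $n\ge\Lambda$, an error $n^{-\rho}$ with $\rho$ large is already smaller than $\epsilon^{N+1}$, so nothing needs to be expanded in powers of $u$. The argument rests on three observations.

\begin{enumerate}
\item On functions oscillating at a large positive frequency, $G(\eta)$ acts as $-i\pa_x$. The linearized system $\pa_tv=F'(u)v$ then becomes one scalar \emph{differential} equation. It has WKB solutions $v_n$ of frequency $n$, up to errors $O(n^{-\rho})$, and each step of their construction consists in taking a primitive on $\T$.
\item The high frequencies of $u$ also solve the linearized equation approximately. In the weak form that we need, this follows from Taylor's formula and from the analyticity and translation invariance of $F$.
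\item The symplectic form $\Omega$ is constant on pairs of solutions of the linearized equation. Hence $|\Omega(v_n,u)|^2/|\Omega(v_n,\bar v_n)|$ is almost conserved. Summed over a dyadic block, these quantities are comparable to the sum of the $J_n$, with no loss of derivatives.
\end{enumerate}

Several ingredients come from earlier work. The form \eqref{lin} of the linearized system, based on Alinhac's good unknown, is that of Lannes \cite{La} and of Alazard and Baldi \cite{AB}. WKB parametrices for capillary waves were built in \cite{CHS,ABZ2}. Our recursion, with its arc length phase and its correction of order $\sqrt n$, is a scalar counterpart of the reductions to constant coefficients in \cite{AB,BM,BD}. Testing a nonlinear solution against approximate linear ones is the principle of the wave packet method of Ifrim and Tataru \cite{IT1}. The quotient in the third observation is modelled on the invariant of a time dependent harmonic oscillator \cite{Le}.

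A frequency threshold depending on $\epsilon$ is used by Bambusi \cite{Ba1,Ba2}. For three-dimensional water waves it is used by Ionescu and Pusateri \cite{IP} and by Feola, Montalto and Murgante \cite{FMM}, who reach times $\epsilon^{-5/3+}$ and $\epsilon^{-2}$ respectively. Almost conservation of the low actions by Birkhoff normal forms is a standard device \cite{BG,BeG}, and the measure estimate follows the Vandermonde argument of \cite{Ba1}.

Section~\ref{s1} collects the classical facts that we use. Section~\ref{s2} deals with high frequencies. Section~\ref{s3} deals with low frequencies and proves the theorem. Three auxiliary statements are proved in Section~\ref{s4}.

\section{The periodic capillarity-gravity equations}\label{s1}

\subsection{Notation and classical facts}

We set $D=-i\pa_x$ and expand functions as $f=(2\pi)^{-1/2}\sum f_ke^{ikx}$. The \emph{spectrum} of $f$ is the set of $k$ with $f_k\neq0$. For $k\in\Z^*$ and $n\ge1$, let
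\[
\omega_k=\bigl(k\tanh(hk)(g+\kappa k^2)\bigr)^{\frac12},\qquad \gamma_k=\Bigl(\frac{k\tanh(hk)}{g+\kappa k^2}\Bigr)^{\frac14},
\]
\[
z_k=\tfrac1{\sqrt2}(\gamma_k^{-1}\eta_k+i\gamma_k\psi_k),\qquad J_n=|z_n|^2+|z_{-n}|^2 .
\]
Since $\gamma_k\sim|k|^{-1/4}$, we may norm $X^s$ and its complexification by
\[
\norm u_s^2=\frac12\sum_{k\ne0}|k|^{2s}\bigl(\gamma_k^{-2}|\eta_k|^2+\gamma_k^2|\psi_k|^2\bigr),\qquad u=(\eta,\psi).
\]
For real $u$ one has $J_n=\gamma_n^{-2}|\eta_n|^2+\gamma_n^2|\psi_n|^2$ and $\norm u_s^2=\sum_{n\ge1}n^{2s}J_n$. The symplectic form
\[
\Omega\bigl((\eta,\psi),(\eta',\psi')\bigr)=\int_\T(\eta\psi'-\psi\eta')\,dx
\]
is extended $\C$-bilinearly. It is bounded on $X^{-\sigma}\times X^\sigma$ for every $\sigma$. The right hand side $F(u)$ of \eqref{ww} commutes with translations in $x$, and $F(0)=0$. We use four classical facts.

\medskip\noindent\textbf{(F1) Analyticity.}
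\emph{For $\sigma\ge3$, $F$ is analytic from a ball of $X^\sigma$ centered at $0$ to $X^{\sigma-3/2}$.}

We recall the reason. The substitution $y=y'+(1+y'/h)\eta(x)$ turns the problem defining $\Phi$ into
\[
\operatorname{div}\bigl((\mathrm{Id}+Q(\eta))\nabla\Phi\bigr)=0\ \text{ in } \mathcal S=\T\times\,]-h,0[,\qquad\Phi|_{y'=0}=\psi,\qquad\pa_{y'}\Phi|_{y'=-h}=0 .
\]
The matrix $Q(\eta)$ vanishes at $\eta=0$ and is analytic in $\eta\in H^{\sigma+1/4}$, with values in the algebra $H^{\sigma-3/4}(\mathcal S)$. A Neumann series around the flat problem gives $\Phi\in H^{\sigma+1/4}(\mathcal S)$ as an analytic function of $u$. Taking traces, $G(\eta)\psi\in H^{\sigma-5/4}(\T)$ is analytic in $u$. The other terms of \eqref{ww} are handled by the algebra property of $H^{\sigma-5/4}(\T)$.

\medskip\noindent\textbf{(F2) Hamiltonian structure} \cite{Z,CS}.
\emph{One has $dH(u)v=\Omega(F(u),v)$, where}
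\[
H(u)=\int_\T\Bigl(\tfrac12\psi\,G(\eta)\psi+\tfrac g2\eta^2+\kappa\bigl(\sqrt{1+\eta_x^2}-1\bigr)\Bigr)dx .
\]
The symmetry of $d^2H(u)$ therefore reads
\begin{equation}\label{skew}
\Omega(F'(u)v,v')+\Omega(v,F'(u)v')=0,\qquad v,v'\in X^3 .
\end{equation}

\medskip\noindent\textbf{(F3) Shape derivative} \cite{La}.
\emph{The derivative of $\eta\mapsto G(\eta)\psi$ in the direction $p$ is $-G(\eta)(Bp)-\pa_x(Vp)$, where}
\[
B=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V=\psi_x-B\eta_x .
\]

\medskip\noindent\textbf{(F4) Local existence.}
\emph{For $s$ large enough there are $r_s,T_s>0$ such that every datum with $\norm{u_0}_s<r_s$ gives rise to a solution in $C^0([-T_s,T_s],X^s)$. Solutions that are continuous with values in $X^s$ are determined by their data.}

See \cite{Sch} for the periodic problem, and \cite[Theorem 1.1]{ABZ1}, written on $\R^d$, for this scale of spaces. This is the same local theory as is taken for granted in \cite{BD}.

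\subsection{The linearized equation}

Until Section~\ref{sproof}, $u\in C^0(I,X^s)$ is a solution of \eqref{ww} on an interval $I\ni0$, and
\begin{equation}\label{boot}
\sup_{t\in I}\norm{u(t)}_s\le\epsilon,
\end{equation}
with $\epsilon$ small enough. Constants may depend on $g,\kappa,h,s$ and on the integers $\rho,N$ below. They never depend on $u$, $I$, $\epsilon$ or on the frequency.

A function on $I\times\T$ is called \emph{small} if, for each $m$, its derivatives in $(t,x)$ of order at most $m$ are uniformly $O(\epsilon)$, provided that $s$ is large enough in terms of $m$. Differentiating the equation and using (F1), we get by induction $\norm{\pa_t^ju}_{s-3j/2}\le C\epsilon$ for $s-3j/2\ge3$. Set
\[
a=g+B_t+VB_x,\qquad b=(1+\eta_x^2)^{-3/2}.
\]
Since $G(\eta)\psi=\eta_t$, the functions $\eta$, $B$, $V$, $a-g$ and $b-1$ are small.

Let $v=(p,w+Bp)$ and $F'(u)v=(\dot F_1,\dot F_2)$. By (F3), $\dot F_1=G(\eta)w-(Vp)_x$. The last term of \eqref{ww} equals $\frac12(1+\eta_x^2)B^2$, and differentiation gives
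\[
\dot F_2=-gp+\kappa(bp_x)_x-V(w+Bp)_x+B\dot F_1+BVp_x .
\]
Consequently, for any function $\nu(t)$, we have $(\pa_t+i\nu-F'(u))v=(r_1,r_2+Br_1)$ with
\begin{equation}\label{lin}
\begin{split}
r_1&=(\pa_t+i\nu)p+(Vp)_x-G(\eta)w,\\
r_2&=(\pa_t+i\nu+V\pa_x)w+ap-\kappa(bp_x)_x .
\end{split}
\end{equation}

\section{High frequencies}\label{s2}

This section proves the following estimate, which holds for all $g,\kappa>0$.

\begin{proposition}\label{high} {\bf (Control of high frequencies)}
Let $\rho\ge4$ be an integer and let $s$ be large enough in terms of $\rho$. There is $C$ such that, if \eqref{boot} holds with $\epsilon$ small enough and if $\Lambda$ is a large enough power of $2$, then
\[
\sum_{n\ge\Lambda}n^{2s}J_n(t)\le C\norm{u(0)}_s^2+C\epsilon^2\bigl(\epsilon+\Lambda^{-1/2}+|t|\Lambda^{3-\rho}\bigr),\qquad t\in I .
\]
\end{proposition}

\subsection{Quasimodes of the linearized equation}

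We construct two families of quasimodes, one for each direction of propagation. They correspond to the two signs $\pm$ below, and the sign is omitted from the notation.

\begin{proposition}\label{quasi} {\bf (Quasimodes)}
Under the assumptions of Proposition~\ref{high}, for each sign and each $n\ge1$, there are a complex function $\nu_n(t)$ and a complex pair $v_n(t,x)$, of class $C^1$ in $t$ and with spectrum in $[n/2,2n]$, such that
\begin{equation}\label{res}
R_n=(\pa_t+i\nu_n-F'(u))v_n\quad\text{satisfies}\quad\norm{R_n}_{-1}\le Cn^{-\rho}.
\end{equation}
Moreover
\begin{equation}\label{shape}
v_n=e^{i\theta_n}\bigl(in^{-\frac14}(\alpha_1+e_{1,n}),\ \mp\sqrt\kappa\,n^{\frac14}(\alpha_2+e_{2,n})\bigr),\qquad\theta_n=n(x+\beta)+\sqrt n\,\phi_1 .
\end{equation}
The functions $\beta$, $\phi_1$, $\alpha_1-1$, $\alpha_2-1$ are small and independent of $n$, the first two are real, and $|e_{j,n}|\le C(\epsilon n^{-1/2}+n^{-1})$.
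\end{proposition}

Let $\Pi_n$ be the projector on the frequencies $n/2\le k\le2n$. We need the following lemma, proved in Section~\ref{sdn}.

\begin{lemma}\label{osc} {\bf (Oscillating functions)}
For each integer $m\ge6$ there are $\delta,C>0$ with the following property. Let $n\ge1$ be an integer, and let $\eta$, $A$ and $\phi-nx$ be periodic, with $\eta$ real and
\[
\norm\eta_{C^{m+1}}+n^{-1}\norm{\phi-nx}_{C^{m+1}}\le\delta,\qquad|\Im\phi|\le1 .
\]
Then $w=Ae^{i\phi}$ satisfies
\[
\norm{(1-\Pi_n)w}_{H^4}+\norm{(G(\eta)-D)w}_{H^{-1/2}}\le Cn^{5-m}\norm A_{C^{m+1}} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{quasi}]
\textbf{Step 1: A scalar equation.}
Given $\phi(t,x)$ and $\nu(t)$, set $\Theta=\nu+\phi_t+V\phi_x$ and take in \eqref{lin}
\[
p=\pa_xe^{i\phi}=i\phi_xe^{i\phi},\qquad w=i(\pa_t+i\nu+V\pa_x)e^{i\phi}=-\Theta e^{i\phi}.
\]
Then $(\pa_t+i\nu)p+(Vp)_x=Dw$, so that
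\begin{equation}\label{r12}
r_1=(D-G(\eta))w,\qquad r_2=i\,\Ecal\,e^{i\phi},
\end{equation}
where
\[
\Ecal=\kappa b\phi_x^3-\Theta^2+a\phi_x+i(\Theta_t+V\Theta_x)-i\kappa\bigl(b\phi_x\phi_{xx}+(b\phi_x^2)_x\bigr)-\kappa(b\phi_{xx})_x .
\]

\textbf{Step 2: Construction of the phase.}
Put $\lambda=\sqrt n$ and $K=2\rho+5$. We look for
\[
\phi=\sum_{j=0}^K\lambda^{2-j}\phi_j(t,x),\qquad\nu=\sum_{j=0}^K\lambda^{3-j}\nu_j(t),\qquad\phi_0=x+\beta(t,x),
\]
with $\beta,\phi_1,\dots,\phi_K$ periodic of zero mean. Then $\Ecal$ is a Laurent polynomial in $\lambda$. Its first two terms have degree $6$, and the others have degree at most $4$.

The coefficient of $\lambda^6$ is $\kappa b(\pa_x\phi_0)^3-\nu_0^2$. It vanishes if we take
\[
\ell(t)=\frac1{2\pi}\int_\T\sqrt{1+\eta_x^2}\,dx,\qquad\pa_x\phi_0=\ell^{-1}\sqrt{1+\eta_x^2},\qquad\nu_0=\pm\sqrt\kappa\,\ell^{-3/2}.
\]
The functions $\beta$ and $\ell-1$ are real and small.

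For $1\le j\le K$, the coefficient of $\lambda^{6-j}$ has the form
\[
3\kappa b(\pa_x\phi_0)^2\pa_x\phi_j-2\nu_0\nu_j-Y_j .
\]
Here $Y_j$ is a polynomial in $V,a,b,\nu_0,\dots,\nu_{j-1}$, in their first derivatives, and in the derivatives of order $1$ to $3$ of $\phi_0,\dots,\phi_{j-1}$. Since $\kappa b(\pa_x\phi_0)^2=\nu_0^2/\pa_x\phi_0$, this coefficient vanishes if
\[
2\nu_0\nu_j=-\frac1{2\pi}\int_\T Y_j\,\pa_x\phi_0\,dx,\qquad\pa_x\phi_j=\frac{\pa_x\phi_0}{3\nu_0^2}\,(Y_j+2\nu_0\nu_j).
\]
As $\pa_x\phi_0$ has mean $1$, the first formula makes the right hand side of the second one of zero mean. So $\phi_j$ is well defined.

By induction, $Y_j$ and $\nu_j$ are each the sum of a constant and of a small function, and $\phi_j$ is small. Moreover $Y_1=2\nu_0(\pa_t+V\pa_x)\phi_0$ is real and small, hence so are $\nu_1$ and $\phi_1$. The $\phi_j$ with $j\ge2$ carry nonpositive powers of $\lambda$. We conclude that
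\[
n^{-1}(\phi-nx)\ \text{is small, uniformly in } n,\qquad|\Im\phi|\le C\epsilon,\qquad|\Ecal|\le C\lambda^{5-K}=Cn^{-\rho}.
\]
The number of derivatives of $u$ used here and in the next step depends only on $\rho$.

\textbf{Step 3: Localization in frequency.}
Define $\nu_n=\nu$ and
\[
\tilde v=n^{-\frac54}(p,w+Bp)=n^{-\frac54}e^{i\phi}(i\phi_x,\,-\Theta+iB\phi_x),\qquad v_n=\Pi_n\tilde v .
\]
Take $m=\rho+7$. The function $w$ and the components of $\tilde v$ and of $(\pa_t+i\nu)\tilde v$ have the form $Ae^{i\phi}$ with $\norm A_{C^{m+1}}\le Cn^2$. By Lemma~\ref{osc} and \eqref{r12},
\[
\norm{r_1}_{H^{-1/2}}+\norm{r_2}_{L^\infty}+\norm{(1-\Pi_n)\tilde v}_{H^4}+\norm{(1-\Pi_n)(\pa_t+i\nu)\tilde v}_{H^4}\le Cn^{-\rho}.
\]
Now
\[
R_n=n^{-\frac54}(r_1,r_2+Br_1)-(1-\Pi_n)(\pa_t+i\nu)\tilde v+F'(u)(1-\Pi_n)\tilde v,
\]
and $F'(u)$ is bounded from $X^3$ to $X^{3/2}$. This gives \eqref{res}. Finally,
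\begin{gather*}
\phi=\theta_n+\phi_2+O(\epsilon n^{-1/2}),\qquad n^{-1}\phi_x=\pa_x\phi_0+O(\epsilon n^{-1/2}),\\
n^{-3/2}(\Theta-iB\phi_x)=\nu_0+O(\epsilon n^{-1/2}+n^{-1}).
\end{gather*}
Thus \eqref{shape} holds with $\alpha_1=e^{i\phi_2}\pa_x\phi_0$ and $\alpha_2=e^{i\phi_2}\ell^{-3/2}$.
\end{proof}

\subsection{Almost conserved actions}

Define
\[
\zeta_n=\Omega(v_n,u),\qquad q_n=\tfrac i2\Omega(v_n,\bar v_n),\qquad\Acal_n=\frac{|\zeta_n|^2}{|q_n|}.
\]
The quantity $q_n$ is real, and \eqref{shape} gives $q_n=\pm2\pi\sqrt\kappa+O(\epsilon+n^{-1})$. Hence $\Acal_n$ is comparable to $|\zeta_n|^2$ for $n$ large and $\epsilon$ small. By \eqref{shape} and the spectral localization of $v_n$, we also have $\norm{v_n}_0\le C$, $\norm{v_n}_1\le Cn$ and $|\zeta_n|\le C\epsilon n^{-s}$.

\begin{lemma}\label{action} {\bf (Almost conservation)}
If $s\ge\rho+6$ and $n$ is large enough in terms of $s$, then
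\[
\Bigl|\frac d{dt}\Acal_n\Bigr|\le C\epsilon^2n^{2-2s-\rho}.
\]
\end{lemma}

\begin{proof}
Let $\mu=n^{1-1/s}$, which is smaller than $n/2$ for large $n$. Split $u=u^\flat+u^\sharp$, where $u^\flat$ contains the frequencies $|k|\le\mu$. Since $\mu^{-s}=n^{1-s}$,
\begin{equation}\label{sharp}
\norm{u^\sharp}_\sigma\le\epsilon\mu^{\sigma-s}\le\epsilon n^{\sigma+1-s},\qquad0\le\sigma\le s .
\end{equation}
For spectral reasons, $\Omega(v_n,u^\flat)=\Omega(\pa_tv_n,u^\flat)=0$. Using \eqref{skew}, we get
\begin{equation}\label{key}
\begin{split}
\dot\zeta_n+i\nu_n\zeta_n&=\Omega\bigl(F'(u)v_n+R_n,u^\sharp\bigr)+\Omega(v_n,F(u))\\
&=\Omega(R_n,u^\sharp)+\Omega\bigl(v_n,F(u)-F(u^\flat)-F'(u)u^\sharp\bigr)+\Omega\bigl(v_n,F(u^\flat)\bigr).
\end{split}
\end{equation}
By \eqref{res} and \eqref{sharp}, the first term on the last line is $O(\epsilon n^{2-s-\rho})$. By Taylor's formula at $u$ and (F1), the second one is $O(\norm{u^\sharp}_3^2)=O(\epsilon^2n^{8-2s})$.

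For the third one, expand $F=\sum_{j\ge1}F^{(j)}$ in homogeneous polynomials. By (F1), $\norm{F^{(j)}(u^\flat)}_0\le(C\epsilon)^j$. The $j$-linear map associated with $F^{(j)}$ commutes with translations, so $F^{(j)}(u^\flat)$ has its spectrum in $[-j\mu,j\mu]$. Only the indices $j\ge n/(2\mu)=\frac12n^{1/s}$ contribute to the pairing with $v_n$. If $C\epsilon\le\frac12$, the third term is therefore $O(\epsilon\,2^{-n^{1/s}/2})$, which decays faster than any power of $n$. Altogether,
\[
\dot\zeta_n+i\nu_n\zeta_n=O(\epsilon n^{2-s-\rho}),\qquad\text{hence}\qquad\frac d{dt}|\zeta_n|^2=2(\Im\nu_n)|\zeta_n|^2+O(\epsilon^2n^{2-2s-\rho}).
\]
On the other hand, $F'(u)$ is real, so \eqref{skew} and \eqref{res} give
\[
\dot q_n=2(\Im\nu_n)q_n+\tfrac i2\bigl(\Omega(R_n,\bar v_n)+\Omega(v_n,\bar R_n)\bigr)=2(\Im\nu_n)q_n+O(n^{1-\rho}).
\]
The terms containing $\Im\nu_n$ cancel in the derivative of $|\zeta_n|^2/|q_n|$, and the lemma follows.
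\end{proof}

\subsection{The energy inequality}

It remains to compare the $\Acal_n$ with the $J_n$. Individually they are not comparable, because $e^{i\theta_n}$ is far from $e^{inx}$. We compare their sums over dyadic blocks, by means of the next lemma, proved in Section~\ref{sorth}.

\begin{lemma}\label{orth} {\bf (Almost orthogonality)}
Let $\beta,\phi_1\in C^1(\T,\R)$ satisfy $\norm{\beta'}_{L^\infty}+\norm{\phi_1'}_{L^\infty}\le\delta\le\frac14$. Set $\theta_n=n(x+\beta)+\sqrt n\,\phi_1$ and
\[
T_nf=\int_\T e^{i\theta_n}f\,dx,\qquad T_n^0f=\int_\T e^{inx}f\,dx .
\]
Then, for $\varphi\in C_0^\infty(]\frac12,2[)$ and $M\ge1$,
\[
\Bigl|\sum_n\varphi(n/M)\bigl(T_nf_1\,\overline{T_nf_2}-T_n^0f_1\,\overline{T_n^0f_2}\bigr)\Bigr|\le C_\varphi\,\delta\,\norm{f_1}_{L^2}\norm{f_2}_{L^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{high}]
Let $M$ run over the powers of $2$. Fix a real $\chi\in C_0^\infty(]\frac12,2[)$ such that $\sum_M\chi(n/M)^2=1$ for $n\ge1$. For $M\ge\Lambda$, set
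\[
E_M=\sum_\pm\sum_n\chi(n/M)^2\Acal_n ,
\]
and let $u^M=(\eta^M,\psi^M)$ be the part of $u$ with frequencies $M/4\le|k|\le4M$. If $\chi(n/M)\ne0$, then $\zeta_n=\Omega(v_n,u^M)$, and \eqref{shape} gives
\[
\zeta_n=in^{-\frac14}T_n(\alpha_1\psi^M)\pm\sqrt\kappa\,n^{\frac14}T_n(\alpha_2\eta^M)+O\bigl((\epsilon M^{-\frac12}+M^{-1})\norm{u^M}_0\bigr).
\]
There are $O(M)$ such indices, so the $\ell^2$ norm of the remainders is $O((\epsilon+M^{-1/2})\norm{u^M}_0)$. The $L^2$ norms of $M^{-1/4}\psi^M$ and $M^{1/4}\eta^M$ are $O(\norm{u^M}_0)$.

We expand the square of the main term and apply Lemma~\ref{orth}, with $\delta=C\epsilon$ and $\varphi(\xi)=\chi(\xi)^2\xi^{j/2}$ for $j=-1,0,1$. This replaces $T_n$ by $T_n^0$. By Bessel's inequality we may then replace $\alpha_1,\alpha_2$ by $1$. We obtain
\[
\sum_n\chi(n/M)^2|\zeta_n|^2=\sum_n\chi(n/M)^2\bigl|in^{-\frac14}T_n^0\psi\pm\sqrt\kappa\,n^{\frac14}T_n^0\eta\bigr|^2+O\bigl((\epsilon+M^{-\frac12})\norm{u^M}_0^2\bigr).
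\]
When the two signs are added, the cross terms cancel. What remains is $4\pi(n^{-1/2}|\psi_n|^2+\kappa n^{1/2}|\eta_n|^2)$, which is comparable to $J_n$. Thus
\begin{equation}\label{frame}
E_M\le C\norm{u^M}_0^2,\qquad\sum_n\chi(n/M)^2J_n\le CE_M+C(\epsilon+M^{-\frac12})\norm{u^M}_0^2 .
\end{equation}
Let $E=\sum_{M\ge\Lambda}M^{2s}E_M$. Since $\sum_MM^{2s}\norm{u^M}_0^2\le C\norm u_s^2$, we deduce from \eqref{frame} that
\[
E(0)\le C\norm{u(0)}_s^2,\qquad\sum_{n\ge\Lambda}n^{2s}J_n(t)\le CE(t)+C\epsilon^2(\epsilon+\Lambda^{-\frac12}).
\]
Finally, by Lemma~\ref{action},
\[
|E(t)-E(0)|\le C\epsilon^2|t|\sum_{n\ge\Lambda/2}n^{2-\rho}\le C\epsilon^2|t|\Lambda^{3-\rho}.\qedhere
\]
\end{proof}

\section{Normal forms and proof of the main theorem}\label{s3}

\subsection{Normal forms}

For $k\in(\Z^*)^d$ and $\varsigma\in\{-1,1\}^d$, we write $|k|=\max|k_j|$ and $z_k^\varsigma=\prod_jz_{k_j}^{\varsigma_j}$, with the convention $z^{+1}=z$, $z^{-1}=\bar z$. The monomial $z_k^\varsigma$ is called \emph{resonant} if
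\[
\sum_{j\,:\,|k_j|=n}\varsigma_j=0\qquad\text{for every }n\ge1 .
\]
The following proposition, proved in Section~\ref{snr}, defines the set $\Ncal$ of Theorem~\ref{main}.

\begin{proposition}\label{nonres} {\bf (Non resonance condition)}
There is a set $\Ncal\subset\,]0,+\infty[^2$ of measure zero such that, for $(g,\kappa)\notin\Ncal$ and $d\ge1$, there are $c,\tau>0$ with
\[
\Bigl|\sum_{j=1}^d\varsigma_j\omega_{k_j}\Bigr|\ge c|k|^{-\tau}
\]
for every non resonant monomial $z_k^\varsigma$ of degree $d$.
\end{proposition}

From it we deduce the second estimate.

\begin{proposition}\label{low} {\bf (Control of low frequencies)}
Let $(g,\kappa)\notin\Ncal$ and $N\ge1$. There is an integer $L$, independent of $s$, and for each $s\ge L+3$ a constant $C$, such that if \eqref{boot} holds with $\epsilon$ small enough, then
\[
n^{2s}|J_n(t)-J_n(0)|\le Cn^{2L}(\epsilon^3+|t|\epsilon^{N+3}),\qquad n\ge1,\ t\in I .
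\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A class of polynomials.}
In the variables $z_k$, the system reads $\dot z_k=\{z_k,H\}$, where
\[
\{P,Q\}=-i\sum_k\bigl(\pa_{z_k}P\,\pa_{\bar z_k}Q-\pa_{\bar z_k}P\,\pa_{z_k}Q\bigr).
\]
For $d\ge2$ and $\alpha\ge0$, let $\Pcal_d^\alpha$ be the space of sums
\[
P=\sum_{\varsigma_1k_1+\dots+\varsigma_dk_d=0}P_k^\varsigma\,z_k^\varsigma,\qquad|P_k^\varsigma|\le C|k|^\alpha,
\]
with symmetric complex coefficients, normed by the best constant $C$. These spaces have three properties.

\begin{itemize}
\item[(a)] An element of $\Pcal_d^\alpha$ is a bounded polynomial on $X^{\alpha/2+1}$. Indeed, the relation $\sum\varsigma_jk_j=0$ forces the two largest $|k_j|$ to be comparable. Hence $|k|^\alpha\le C\prod|k_j|^{\alpha/2}$, while $\sum_{m\ne0}|m|^{\alpha/2}|z_m|\le C\norm u_{\alpha/2+1}$.
\item[(b)] The bracket is bounded from $\Pcal_d^\alpha\times\Pcal_{d'}^{\alpha'}$ to $\Pcal_{d+d'-2}^{\alpha+\alpha'}$. Indeed, the contracted index is determined by the other indices of $P$, and is at most $d|k|$ in modulus. So each coefficient of $\{P,Q\}$ is a sum of a bounded number of terms of size $O(|k|^{\alpha+\alpha'})$.
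\item[(c)] The Taylor term $H_d$ of degree $d$ of $H$ lies in $\Pcal_d^{3d}$, because $H$ is translation invariant and analytic on a ball of $X^3$.
\end{itemize}

We have $H_2=\sum_{n\ge1}\omega_nJ_n$, and
\begin{equation}\label{brk}
\{z_k^\varsigma,H_2\}=-i\Bigl(\sum_j\varsigma_j\omega_{k_j}\Bigr)z_k^\varsigma,\qquad\{z_k^\varsigma,J_n\}=-i\Bigl(\sum_{|k_j|=n}\varsigma_j\Bigr)z_k^\varsigma .
\end{equation}

\textbf{Step 2: Formal integrals.}
Set $r=N+2$. We work in the Lie algebra of finite sums of elements of the spaces $\Pcal_d^\alpha$, modulo terms of degree larger than $r$. If $S$ has degree $d\ge3$, then $\operatorname{ad}S=\{S,\cdot\}$ is a nilpotent derivation of this algebra, so $e^{\operatorname{ad}S}$ is an automorphism. Applied to a Hamiltonian with quadratic part $H_2$, it preserves the terms of degree less than $d$, and it adds $\{S,H_2\}$ to the term of degree $d$.

By \eqref{brk} and Proposition~\ref{nonres}, we can choose $S$ in some $\Pcal_d^\alpha$ so as to remove all the non resonant monomials of degree $d$. Doing this for $d=3,\dots,r$, we get an automorphism
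\[
\mathcal T=e^{\operatorname{ad}S_r}\cdots e^{\operatorname{ad}S_3}
\]
such that $\mathcal TH$ contains only resonant monomials. By \eqref{brk}, $\{J_n,\mathcal TH\}=0$ for all $n$. The $S_d$ depend neither on $s$ nor on $n$.

Let $Q_n=n^{2s-2L}J_n$, which is bounded in $\Pcal_2^{2s-2L}$ uniformly in $n$. Let $\Ical_n$ be the polynomial of degree at most $r$ that represents $\mathcal T^{-1}Q_n$. Then $\{\Ical_n,H\}$ has no term of degree at most $r$. By (b), $\Ical_n-Q_n$ is a sum of terms of degrees $3\le d\le r$, bounded in $\Pcal_d^{2s-2L+L_0}$ uniformly in $n$. The number $L_0$ is determined by $r$ and the $S_d$ alone. We choose an integer $L\ge L_0/2+3$.

\textbf{Step 3: Estimates.}
By (a), the $\Ical_n$ are bounded polynomials on $X^{s-2}$, uniformly in $n$, and
\[
|\Ical_n(u)-Q_n(u)|\le C\norm u_s^3 .
\]
By (F1), the functions $W_n(u)=d\Ical_n(u)F(u)$ are analytic and uniformly bounded on a fixed ball of the complexification of $X^s$. Their Taylor terms of degree at most $r$ are those of $\{\Ical_n,H\}$, so they vanish. Cauchy's estimates give $|W_n(u)|\le C\norm u_s^{N+3}$ on a smaller ball. Since $\frac d{dt}\Ical_n(u(t))=W_n(u(t))$, we conclude that
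\[
|Q_n(u(t))-Q_n(u(0))|\le C(\epsilon^3+|t|\epsilon^{N+3}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sproof}

We may assume $N\ge1$. Take $L$ from Proposition~\ref{low} and set
\[
\rho=3+(N+1)(4L+2).
\]
Then choose $s_0$ so large that (F4) and Propositions~\ref{high} and~\ref{low} apply for $s\ge s_0$.

Assume that \eqref{boot} holds on an interval $I\subset[-\epsilon^{-N},\epsilon^{-N}]$, with $\epsilon$ small. Let $\Lambda$ be the power of $2$ such that $\Lambda\le\epsilon^{-1/(4L+2)}<2\Lambda$. For $t\in I$, Proposition~\ref{low} gives
\[
\sum_{n<\Lambda}n^{2s}J_n(t)\le\norm{u(0)}_s^2+C\Lambda^{2L+1}\epsilon^3\le\norm{u(0)}_s^2+C\epsilon^{5/2}.
\]
Since $|t|\Lambda^{3-\rho}\le C\epsilon$, Proposition~\ref{high} gives
\[
\sum_{n\ge\Lambda}n^{2s}J_n(t)\le C\norm{u(0)}_s^2+C\epsilon^{2+\vartheta},\qquad\vartheta=\frac1{8L+4}.
\]
Hence there is $C_0\ge1$ such that
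\begin{equation}\label{final}
\sup_{t\in I}\norm{u(t)}_s^2\le C_0\norm{u(0)}_s^2+C_0\,\epsilon^{2+\vartheta}.
\end{equation}

Now consider data as in the theorem, so that $\norm{u(0)}_s\le C_1\epsilon$, and put $\epsilon'=2\sqrt{C_0}\,C_1\epsilon$. We apply \eqref{final} with $\epsilon'$ in place of $\epsilon$. If $\epsilon$ is small enough, then on any interval containing $0$ and contained in $\{|t|\le(\epsilon')^{-N}\}$, the bound $\norm u_s\le\epsilon'$ implies the better bound $\norm u_s\le\epsilon'/\sqrt2$. By continuity and (F4), the solution exists, is unique, and satisfies $\norm{u(t)}_s\le\epsilon'$ for all $|t|\le(\epsilon')^{-N}=c\epsilon^{-N}$.

System \eqref{ww} is invariant under $x\mapsto-x$. By uniqueness, even data give even solutions. \qed

\section{Proof of some auxiliary results}\label{s4}

\subsection{Non resonance condition}\label{snr}

\begin{proof}[Proof of Proposition~\ref{nonres}]
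Let $\Ncal$ be the set of $(g,\kappa)$ for which the conclusion fails. It is a Borel set, so by Fubini's theorem we may fix $g$ and let $\kappa$ vary in a compact interval $\mathcal K\subset\,]0,+\infty[$. For a non resonant monomial of degree $d$, the sum $\sum\varsigma_j\omega_{k_j}$ equals
\[
f(\kappa)=\sum_{j=1}^qc_j\,\omega_{n_j},\qquad1\le n_1<\dots<n_q=M\le|k|,
\]
where $1\le q\le d$ and the $c_j$ are nonzero integers with $|c_j|\le d$. We may fix $q$ and the $c_j$, since they take finitely many values.

Let $x_j=n_j^2/(g+\kappa n_j^2)$. Then
\[
f^{(l)}=\tfrac12\bigl(\tfrac12-1\bigr)\cdots\bigl(\tfrac12-l+1\bigr)\sum_jc_j\,\omega_{n_j}x_j^l .
\]
The $x_j$ are bounded, and $x_q-x_j\ge cM^{-4}$ for $j<q$. Expanding the polynomial $\prod_{j<q}(X-x_j)$, which vanishes at $x_1,\dots,x_{q-1}$, we see that
\[
c_q\,\omega_M\prod_{j<q}(x_q-x_j)
\]
is a linear combination of $f,\dots,f^{(q-1)}$ with bounded coefficients. Hence, on $\mathcal K$,
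\[
\max_{l<q}|f^{(l)}|\ge2\delta,\quad\text{where }\delta=c'M^{-4q},\qquad\text{and}\qquad\max_{l\le q}|f^{(l)}|\le CM^2 .
\]
We can therefore cut $\mathcal K$ into $O(M^{4q+2})$ intervals, on each of which $|f^{(l)}|\ge\delta$ for some fixed $l<q$.

Let $0<y\le\delta$, and let $m$ be the measure of $\{|f|<y\}$ in one of these intervals. If $l=0$, then $m=0$. If $l\ge1$ and $m>0$, this set contains $l+1$ points at mutual distances at least $m/(2l)$. The divided difference of $f$ at these points is a value of $f^{(l)}/l!$, and its modulus is at most $(l+1)y(2l/m)^l$. In all cases $m\le C(y/\delta)^{1/q}$. Thus, for $\tau>4q$ and $M$ large,
\[
\operatorname{meas}\{\kappa\in\mathcal K\,;\ |f(\kappa)|<M^{-\tau}\}\le CM^{4q+6-\tau/q}.
\]
At most $M^{q-1}$ tuples $(n_j)$ have maximum $M$, so these measures are summable if $\tau$ is large enough. By the Borel--Cantelli lemma, for almost every $\kappa$ the bound $|f(\kappa)|\ge M^{-\tau}$ fails for finitely many tuples only. Each $f$ is analytic and not identically zero, so for almost every $\kappa$ none of them vanishes. This gives the desired bound, with a constant depending on $\kappa$.
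\end{proof}

\subsection{The Dirichlet-Neumann operator on oscillating functions}\label{sdn}

\begin{proof}[Proof of Lemma~\ref{osc}]
We may assume $\norm A_{C^{m+1}}=1$. If $k\notin[n/2,2n]$ and $\delta$ is small, then $|\phi_x-k|\ge(n+|k|)/4$. The derivatives of $\phi_x$ of order at most $m$ are $O(n)$, and $e^{i\phi}$ is bounded. Integrating by parts $m$ times gives $|w_k|\le C(n+|k|)^{-m}$, which implies the bound on $(1-\Pi_n)w$.

For the second bound we use an almost analytic extension of $w$ to $\Ocal_\eta$. In the coordinates $(x,y')$, where $y'=y-\eta(x)\le0$, the operator $\pa_y-D_x$ becomes
\[
(1-i\eta_x)(\pa_{y'}-Z),\qquad Z=(1-i\eta_x)^{-1}D .
\]
For a function $f(x)$, set
\[
\tilde f=\sum_{j=0}^m\frac{(y')^j}{j!}Z^jf,\qquad\text{so that}\qquad(\pa_{y'}-Z)\tilde f=-\frac{(y')^m}{m!}Z^{m+1}f .
\]
We have $Z\phi=-in+O(\delta n)$, and $Z^j\phi=O(\delta n)$ for $2\le j\le m+1$. So, for $\delta$ small,
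\[
\Im\tilde\phi\ge-1+n|y'|/2\qquad\text{when }-h/2\le y'\le0 .
\]
Let $\chi_0$ be a smooth function equal to $1$ near $0$ and to $0$ for $y'\le-h/2$. The function $\Phi=\chi_0(y')\tilde Ae^{i\tilde\phi}$ equals $w$ on the free surface and vanishes near the bottom. Since $\pa_{y'}-Z$ is a derivation,
\begin{equation}\label{dbar}
|(\pa_y-D_x)\Phi|\le Cn|y'|^me^{-n|y'|/2}\le Cn^{1-m}.
\end{equation}

Let $f\in H^{1/2}(\T)$, and let $\Psi$ be its harmonic extension to $\Ocal_\eta$ with the Neumann condition at the bottom. By Dirichlet's principle, $\norm{\nabla\Psi}_{L^2}\le C\norm f_{H^{1/2}}$. The symmetry of $G(\eta)$ and the formulas of Green and Stokes give
\[
\int_\T f\,G(\eta)w=\int_{\Ocal_\eta}(\pa_y\Phi\,\pa_y\Psi-D_x\Phi\,D_x\Psi),\qquad
\int_\T f\,Dw=\int_{\Ocal_\eta}(D_x\Phi\,\pa_y\Psi-\pa_y\Phi\,D_x\Psi).
\]
Subtracting, we get
\[
\int_\T f\,(G(\eta)-D)w=\int_{\Ocal_\eta}(\pa_y-D_x)\Phi\cdot(\pa_y+D_x)\Psi .
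\]
By \eqref{dbar}, this is $O(n^{1-m}\norm f_{H^{1/2}})$.
\end{proof}

\subsection{Almost orthogonality}\label{sorth}

\begin{proof}[Proof of Lemma~\ref{orth}]
The form to be estimated has the kernel
\[
K(x,y)=\sum_n\varphi(n/M)\bigl(e^{i(\theta_n(x)-\theta_n(y))}-e^{in(x-y)}\bigr).
\]
By Poisson's formula, $K(x,y)=\sum_{l\in\Z}K_0(x+2\pi l,y)$, where, for real $x\ne y$,
\begin{gather*}
K_0(x,y)=M\int\varphi(\xi)\bigl(e^{iM(x-y)(\xi+p(\xi))}-e^{iM(x-y)\xi}\bigr)d\xi,\\
p(\xi)=\xi\,\frac{\beta(x)-\beta(y)}{x-y}+\sqrt{\frac\xi M}\,\frac{\phi_1(x)-\phi_1(y)}{x-y}.
\end{gather*}
On $[\frac12,2]$, the function $p$ and all its derivatives are $O(\delta)$, and $|p'|\le\frac14$. We write
\[
K_0(x,y)=iM^2(x-y)\int_0^1\!\!\int\varphi(\xi)\,p(\xi)\,e^{iM(x-y)(\xi+\tau p(\xi))}\,d\xi\,d\tau .
\]
When $M|x-y|\ge1$, we integrate by parts three times in $\xi$. Otherwise we bound the integral directly. In both cases
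\[
|K_0(x,y)|\le C_\varphi\,\delta\,M(1+M|x-y|)^{-2}.
\]
So the integral of $|K|$ over $\T$ in either variable is at most $C_\varphi\delta$, and Schur's lemma concludes the proof.
\end{proof}

\end{document}
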